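\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}
\newcommand{\af}{\textnormal{\textsc{AF}}\xspace}
\newcommand{\afs}{\textnormal{\textsc{AF}s}\xspace}
\newcommand{\maf}{\textnormal{\textsc{MAF}}\xspace}
\newcommand{\FAIL}{\textnormal{\textsc{Fail}}}
\DeclareMathOperator{\lca}{lca}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Golden-Ratio Dynamic Programming for\\
Rooted Maximum Agreement Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short dynamic program for the maximum agreement forest problem on
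two rooted binary phylogenetic trees with $n$ leaves. It runs in
$O^*(\varphi^{k^*})$ time, where $\varphi=(1+\sqrt5)/2$, an optimal forest
has $k^*+1$ components, and $O^*$ hides a polynomial in $n$. The program
makes one pass over the first tree and records which part of the second tree
is available to each subtree. Only maximal parts are needed, and their number
obeys the Fibonacci recurrence. An elementary preprocessing step gives the
bound $O(\varphi^{k^*}(k^*+1)^{O(1)}+n^3)$. This yields a simpler,
self-contained proof of the $O^*(1.7743^{k^*})$ and
$O^*((\varphi+\varepsilon)^{k^*})$ bounds of Shi, Peng, Zeng, Liu, Feng, and
Wang, and it removes the $\varepsilon$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A rooted phylogenetic tree describes how a set $X$ of species descended from
a common ancestor. Trees inferred from different genes often conflict, for
instance because of hybridization or horizontal gene transfer, and one then
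wants to measure the extent of the conflict.

Agreement forests~\cite{hein} provide such a measure. An \emph{agreement
forest} (\af) for two rooted binary trees $T_1,T_2$ on $X$ divides $X$ into
blocks on which the trees agree and which occupy disjoint parts of each tree.
Its \emph{order} is the number of blocks. The least possible order is written
$m(T_1,T_2)$, and an \af attaining it is a \emph{maximum agreement forest}
(\maf). Bordewich and Semple~\cite{bs} showed that, once a root label is
added, this order exceeds the rooted subtree prune and regraft (rSPR)
distance by exactly one, and that computing it is NP-hard.

\subsection{Related Work}

In this overview, $k$ is the order of an \maf minus one, and
$\varphi=(1+\sqrt5)/2<1.6181$.

{\bf Approximation Algorithms}.
A sequence of papers lowered the approximation ratio for $k$ from
$5$~\cite{bonet} to $2$; see Olver et al.~\cite{olver} for the history. Their
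2-approximation colors each label according to which of the three sides of a
vertex of $T_1$ contains it. Our transitions use the same three label sets.

{\bf Fixed-Parameter Algorithms}.
Branching on a pair of sibling leaves gave the successive bounds
$O^*(4^k)$~\cite{bms}, $O^*(3^k)$~\cite{wz}, $O^*(2.42^k)$~\cite{wbz}, and
$O^*(2.344^k)$~\cite{cfw}. Mestel et al.~\cite{mestel} reached
$O^*(2.3391^k)$. Their new tool was a procedure, with branching factor $2$,
that lists the ways to separate two sets of leaves in a tree.

The closest work is that of Shi et al.~\cite{shi}. They lowered the branching
factor of separation to $\varphi$ and built a divide-and-conquer framework
around it. The framework represents an unknown optimum by critical edges,
splits $T_1$ at a vertex that balances these edges, and uses marker leaves to
reassemble the solutions of three subproblems. It turns a solver with
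exponential base $B>\varphi$ into one with base $\sqrt{\varphi B}$. Applied
repeatedly to the solver of Mestel et al., it gives $O^*(1.7743^k)$ and then
$O^*((\varphi+\varepsilon)^k)$ for each fixed $\varepsilon>0$, with a
polynomial factor that depends on $\varepsilon$.

{\bf Kernelization}.
Subtree and chain reductions~\cite{allen,bs} shrink an instance with rSPR
distance $d\geq1$ to at most $28d$ labels~\cite{bs}, and a third rule
improves this to $9d-3$~\cite{klm}. Shi et al.\ transfer the latter bound to
trees without a root label. Any polynomial bound suffices for us, so we
shorten chains only to a length depending on $k$, as is done in kernels for
several trees~\cite{il,kmi}.

{\bf Dynamic Programming and Counting}.
Our table is in the spirit of algorithms for graphs of small
boolean-width~\cite{btv}, which identify partial solutions that leave the
same options to the other side of a cut. For earlier appearances of Fibonacci
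numbers in counting colorings of binary trees, see Steel~\cite{steel} and
Kelk and Stamoulis~\cite{ks}.

\subsection{Our Contributions}

We show that the decomposition need not be balanced. At any vertex of $T_1$,
only $O^*(\varphi^k)$ different subproblems have to be considered, so we can
split at \emph{every} vertex and store the answers. The proof has three
ingredients.

\begin{enumerate}
\item {\bf Describing a forest by disjoint paths.}
We encode an \af by a \emph{routing}, in which each internal vertex of $T_1$
either claims a path of $T_2$ or pays one unit. The only constraint is that
the claimed paths have disjoint interiors. A routing is essentially a record
of the choices made by the three-way branching of Whidden and Zeh~\cite{wz}.

\item {\bf Counting the maximal ways to share a tree.}
A \emph{split} gives disjoint parts of $T_2$ to two sets of terminals so that
neither part can grow. At most $\varphi^j$ splits create $j$ or fewer extra
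components. The two branching cases behind this count are Branching Rules~1
and~2 of Shi et al.~\cite{shi}, and the idea of charging two successive
separations to one budget is also theirs. We give a complete proof in the
form that we need.

\item {\bf Showing that maximality is inherited.}
Give all of $T_2$ to the root of $T_1$, and let each vertex take its own path
and split the rest of its part between its children. Our main observation is
that the part reaching a vertex, at any depth, is one side of a \emph{single}
split of the whole of $T_2$ with at most $k+3$ components. The count above
therefore bounds both the states and the transitions of a dynamic program.
\end{enumerate}

The argument needs no critical edges, balanced centers, markers, auxiliary
solver, or repeated composition. The following theorem is proved without
appeal to any earlier result.

\begin{theorem}
\label{thm:main}
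Given rooted binary phylogenetic trees $T_1,T_2$ on a common set of $n$
labels, put $k^*=m(T_1,T_2)-1$. One can compute an \maf for $(T_1,T_2)$ in
$O^*(\varphi^{k^*})$ time. With kernelization, one can do so in
$O(\varphi^{k^*}\cdot(k^*+1)^{O(1)}+n^3)$ time.
\end{theorem}

Since $\varphi<1.7743$, this implies all three bounds
of~\cite[Theorem~1]{shi}, namely $O^*(1.7743^{k^*})$,
$O(1.7743^{k^*}\cdot(k^*+1)^{O(1)}+n^3)$, and
$O^*((\varphi+\varepsilon)^{k^*})$ for every $\varepsilon>0$. A single
algorithm replaces the family indexed by $\varepsilon$. Its table may occupy
$O^*(\varphi^{k^*})$ space. The standard encoding recalled in
Section~\ref{sec:root} gives the same running time for the rSPR distance.

\begin{corollary}
\label{cor:rspr}
If two rooted binary phylogenetic trees have rSPR distance $d$, then $d$ and
an \maf for the root-labeled pair can be computed in $O^*(\varphi^d)$ time.
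\end{corollary}

{\it Organization.}
Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:routing},
\ref{sec:splits}, and~\ref{sec:nested} supply the three ingredients in turn,
and Section~\ref{sec:algorithm} combines them into the
$O^*(\varphi^{k^*})$-time algorithm. Section~\ref{sec:kernel} gives the
kernelization, which is needed only for the second bound of
Theorem~\ref{thm:main}.

\section{Preliminaries and Problem Formulation}
\label{sec:pre}

An \emph{$X$-tree} is a rooted tree with leaf set $X$ in which every internal
vertex has two children. Edges point away from the root. With $n=|X|$, there
are $n-1$ internal vertices. Two leaves with the same parent form a
\emph{cherry}. For a nonempty set $C\subseteq X$, the \emph{span} of $C$ in
an $X$-tree $T$ is the vertex set of the smallest subtree connecting $C$.
Suppressing the vertices with one child in this subtree gives the
\emph{restriction} $T[C]$.

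Fix $X$-trees $T_1,T_2$. An \emph{\af on $Y\subseteq X$} is a partition of
$Y$ such that
\begin{enumerate}[(1)]
\item for every block $C$, the rooted leaf-labeled trees $T_1[C]$ and
      $T_2[C]$ are isomorphic; and
\item in each of $T_1$ and $T_2$, the spans of the blocks are pairwise
      disjoint.
\end{enumerate}
An \af for $(T_1,T_2)$ is an \af on $X$. Given a \emph{budget} $k\geq0$, our
task is to return an \maf if $m(T_1,T_2)\leq k+1$, and \FAIL{} otherwise.

\subsection{The Root Label and the rSPR Distance}
\label{sec:root}

Let $T_i^\rho$ be $T_i$ with a new root, labeled $\rho$, above the old one.
The rSPR distance equals $m(T_1^\rho,T_2^\rho)-1$~\cite{bs}. One may instead
add $\rho$ as a leaf that is the sibling of the old root~\cite{olver,shi}. In
both versions a block spans the same vertices of $T_i$, and a block
$C\cup\{\rho\}$ with $\varnothing\neq C\subseteq X$ satisfies~(1) exactly
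when $C$ does. The two versions thus have the same \afs, and
Corollary~\ref{cor:rspr} follows from Theorem~\ref{thm:main}.

\subsection{Terminology}

The root of $T_1$ is $r$. For a vertex $v$ of $T_1$, we write $L(v)$ for the
set of leaves at or below $v$, and $v_1,v_2$ for the children of $v$ if it is
internal. Least common ancestors in $T_i$ are denoted by $\lca_i$.

Let $V$ be the vertex set of $T_2$. Neighbors and components in $T_2$ are
taken without regard to direction. For $W\subseteq V$, the \emph{components
of $W$} are those of the subgraph induced by $W$, and $c(W)$ is their number.
Note that $c(W\cup W')\leq c(W)+c(W')-1$ if $W$ and $W'$ intersect.

\section{Agreement Forests as Disjoint Paths}
\label{sec:routing}

This section removes the tree topologies from the problem. If an \af is built
from the leaves of $T_1$ upward, then at most one block below a vertex can
still grow. We keep track of the root of that block in $T_2$.

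A \emph{move} is a triple $(s,s_1,s_2)\in V^3$ with
$s\in\{s_1,s_2,\lca_2(s_1,s_2)\}$. It is a \emph{cut} if $s\in\{s_1,s_2\}$
and a \emph{join} otherwise. For a cut, put $P(s,s_1,s_2)=\varnothing$. For a
join, let $P(s,s_1,s_2)$ be the set of inner vertices of the path from $s_1$
to $s_2$ in $T_2$. In a join, neither of $s_1,s_2$ is an ancestor of the
other, and $P(s,s_1,s_2)$ contains $s$ and no leaf.

\begin{definition}
A \emph{routing below $v$} is a map $t$ from the vertices of the subtree of
$T_1$ rooted at $v$ to $V$ such that $t(x)=x$ for each leaf $x$, the triple
$(t(w),t(w_1),t(w_2))$ is a move for each internal vertex $w$, and the sets
$P_w=P(t(w),t(w_1),t(w_2))$ are pairwise disjoint. Its \emph{cost} $k_v$ is
the number of vertices whose move is a cut. Its \emph{footprint} $I_v$ is the
union of $L(v)$ and the sets $P_w$.
\end{definition}

A routing below $v$ restricts to a routing below each descendant $w$, whose
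cost and footprint we denote by $k_w$ and $I_w$. For internal $v$, the set
$I_v$ is the disjoint union of $I_{v_1}$, $I_{v_2}$, and $P_v$. By induction,
$t(v)\in I_v$.

\begin{lemma}
\label{lem:routing}
Routings and \afs are related as follows.
\begin{enumerate}[(i)]
\item A routing below $v$ yields, in polynomial time, an \af on $L(v)$ of
      order $k_v+1$ whose spans in $T_2$ have union $I_v$.
\item If $(T_1,T_2)$ has an \af of order $m$, then there is a routing below
      $r$ of cost $m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), we build the \af by induction, together with a block $C_v$ such that
$\lca_2(C_v)=t(v)$ and the path in $T_1$ from $v$ to $\lca_1(C_v)$ meets the
span of no other block. For a leaf, take $C_v=\{v\}$. For internal $v$, the
forests for $v_1$ and $v_2$ together form an \af on $L(v)$ of order
$k_{v_1}+k_{v_2}+2$, because $I_{v_1}\cap I_{v_2}=\varnothing$. If the move
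at $v$ is a cut with $t(v)=t(v_i)$, keep this \af and put $C_v=C_{v_i}$.

If the move is a join, merge $C_{v_1}$ and $C_{v_2}$ into one block $C_v$. In
each tree, neither of their least common ancestors lies above the other.
Hence $T_i[C_v]$ consists of a root with subtrees $T_i[C_{v_1}]$ and
$T_i[C_{v_2}]$, so~(1) holds. In $T_1$, the merged span gains the paths from
$v$ to $\lca_1(C_{v_1})$ and $\lca_1(C_{v_2})$. In $T_2$, it gains $P_v$. No
other span meets these sets, so~(2) holds.

For~(ii), put $t(v)=\lca_2(C\cap L(v))$ if $v$ lies in the span in $T_1$ of a
block $C$, and $t(v)=t(v_1)$ if $v$ lies in no span. Suppose that $v$ is an
internal vertex of some $T_1[C]$. The isomorphism onto $T_2[C]$ sends $v$ to
$t(v)$ and the two children of $v$ in $T_1[C]$ to $t(v_1)$ and $t(v_2)$. So
the move at $v$ is a join, and $P_v$ consists of $t(v)$ and the vertices
suppressed on the two edges of $T_2[C]$ leaving $t(v)$. These sets lie in the
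span of $C$ and are pairwise disjoint, both within a block and across blocks.

The move at any other internal vertex $v$ is a cut. This is clear if $v$ lies
in no span. If $v$ lies in the span of $C$, then so does a child $v_i$ with
$C\cap L(v_i)=C\cap L(v)$, and $t(v)=t(v_i)$. There are thus
$\sum_C(|C|-1)=n-m$ joins and $(n-1)-(n-m)=m-1$ cuts.
\end{proof}

\section{Regions and Splits}
\label{sec:splits}

We next define the parts of $T_2$ that will be handed to subtrees of $T_1$,
and count the maximal ways of choosing two disjoint parts.

\begin{definition}
For $Y\subseteq V$, a \emph{$Y$-region} is a set $A$ with
$Y\subseteq A\subseteq V$ in which every vertex of $A\setminus Y$ has at
least two neighbors in $A$.
\end{definition}

For example, the span of $C$ is a $C$-region, and the only $\{x\}$-region is
$\{x\}$. We use two elementary facts.
\begin{enumerate}[(R1)]
\item The union of a $Y$-region and a $Z$-region is a $(Y\cup Z)$-region. In
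      particular, every $W\supseteq Y$ contains a unique largest $Y$-region.
      It is found by repeatedly deleting vertices outside $Y$ that have at
      most one remaining neighbor.
\item Every component of a $Y$-region meets $Y$, since every tree has a
      vertex of degree at most one. Hence $c(A')\leq c(A)$ for $Y$-regions
      $A\subseteq A'$.
\end{enumerate}

\begin{definition}
Let $Y,Z$ be disjoint subsets of $W\subseteq V$. A \emph{$(Y,Z)$-split of
$W$} is a pair $(A,B)$ in which $A$ is the largest $Y$-region in
$W\setminus B$ and $B$ is the largest $Z$-region in $W\setminus A$. Its
\emph{order} is $c(A)+c(B)$.
\end{definition}

A $Y$-region and a $Z$-region that are disjoint and lie in $W$ can always be
extended to a split of $W$: enlarge either one for as long as possible.

\begin{lemma}
\label{lem:count}
Suppose that at least $h$ components of $W$ meet $Y\cup Z$, and let $j\geq0$.
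Then $W$ has at most $\varphi^j$ $(Y,Z)$-splits of order at most $h+j$, and
they can be listed in $O^*(\varphi^j)$ time.
\end{lemma}

\begin{proof}
By~(R1), every split lies in the largest $(Y\cup Z)$-region in $W$. Take the
undirected forest induced by this region and suppress all vertices of degree
two outside $Y\cup Z$. The resulting forest $F$ has at least $h$ components,
and each of its edges stands for a path in $W$. Its vertices outside
$Y\cup Z$, which we call \emph{free}, have degree three.

We first turn a split $(A,B)$ into a coloring of $F$. Consider the path for
an edge of $F$. If $A$ or $B$ contains an inner vertex of this path, then it
contains the whole path, being a region. Consequently, if one of them
contains both ends, then the other misses the path, and the first contains it
by maximality. Moreover, every vertex of $F$ lies in $A\cup B$. Otherwise, a
component of $F-(A\cup B)$ consists of free vertices, so at least three edges
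leave it. Two of them end in the same set, say $A$, and the path between
these two ends could be added to $A$.

The split is therefore determined by coloring the vertices of $F$ red if they
lie in $A$ and blue if they lie in $B$. This coloring is \emph{stable}: each
free vertex has at least two neighbors of its own color. Deleting the
bichromatic edges of $F$ leaves $c(A)+c(B)$ components, so a split of order
at most $h+j$ has at most $j$ such edges.

We search for these colorings, starting with $Y$ red and $Z$ blue. A partial
coloring is discarded once it has more than $j$ bichromatic edges. If an
uncolored vertex has two neighbors of one color, we must give it that color.
If there is no such vertex, let $K$ be a component of the uncolored vertices.
Each vertex of $K$ has at most two colored neighbors, so $K$ has an edge.
Each leaf of $K$ has one red and one blue neighbor, and so must receive the
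color of its neighbor in $K$. Let $p,q$ be the first two vertices of a
longest path in $K$, and let $p'$ be a neighbor of $q$ in $F$ that is not on
this path. We branch on the color of $q$. By the choice of the path, there
are two cases.
\begin{itemize}
\item \emph{The vertex $p'$ is colored.} Coloring $q$ and $p$ creates a
      bichromatic edge at $p$ in both branches. In one branch, $qp'$ is
      bichromatic as well.
\item \emph{The vertex $p'$ is a leaf of $K$.} Coloring $q$, $p$, and $p'$
      creates a bichromatic edge at $p$ and another at $p'$ in both branches.
\end{itemize}
Since $2\varphi^{i-2}\leq\varphi^{i-1}+\varphi^{i-2}=\varphi^i$, induction
shows that a search node that can afford $i\geq0$ more bichromatic edges has
at most $\varphi^i$ leaves at or below it. The search tree thus has at most
$\varphi^j$ leaves, and its depth is at most $|V|$. For each complete
coloring, we form $(A,B)$ and test in polynomial time whether it is a split
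of order at most $h+j$.
\end{proof}

\section{Nested Splits}
\label{sec:nested}

We now show that every routing of cost at most $k$ fits inside a nested
family of splits. Part~(i) below is the key point: it describes the region of
$v$ without reference to the choices made above $v$. Call a set
\emph{admissible for $v$} if it consists of $X\setminus L(v)$ and at most one
internal vertex of $T_2$. There are $n$ such sets.

\begin{lemma}
\label{lem:nested}
Let $t$ be a routing below $r$ of cost at most $k$. One can assign to each
vertex $v$ of $T_1$ sets $U_v,B_v\subseteq V$ such that
\begin{enumerate}[(i)]
\item $(U_v,B_v)$ is an $(L(v),Z)$-split of $V$ of order at most $k+3$, for
      some $Z$ admissible for $v$;
\item if $v$ is internal, then $P_v\subseteq U_v$, and $(U_{v_1},U_{v_2})$ is
      an $(L(v_1),L(v_2))$-split of $U_v\setminus P_v$ of order at most
      $k+3-c(B_v)$.
\end{enumerate}
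\end{lemma}

\begin{proof}
By Lemma~\ref{lem:routing}(i), each footprint $I_v$ is an $L(v)$-region with
at most $k_v+1$ components. We choose $L(v)$-regions $U_v\supseteq I_v$ from
the top down, starting with $U_r=V$. Given $U_v$, the regions $I_{v_1}$ and
$I_{v_2}$ are disjoint and lie in $U_v\setminus P_v$. Extend them to a split
$(U_{v_1},U_{v_2})$ of this set. By~(R2),
\begin{equation}
\label{eq:inside}
  c(U_v)\leq k_v+1\qquad\text{for all }v.
\end{equation}

To define $B_v$, we collect the vertices reserved outside the subtree of $v$.
Put
\[
  R_r=\varnothing,\qquad
  R_{v_1}=R_v\cup P_v\cup U_{v_2},\qquad
  R_{v_2}=R_v\cup P_v\cup U_{v_1},
\]
and let $R_v^+=R_v\cup\{t(v)\}$. We claim that, for every $v$,
\begin{enumerate}[(a)]
\item $U_v$ is the largest $L(v)$-region disjoint from $R_v$;
\item $R_v$ contains $X\setminus L(v)$, and each of its other vertices has at
      least two neighbors in $R_v^+$;
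\item $c(R_v^+)\leq k-k_v+1$.
\end{enumerate}
All three hold at $r$. Assume them at an internal vertex $v$. By symmetry it
suffices to prove them at $v_1$.

For~(a), the region $U_{v_1}$ is disjoint from $R_{v_1}$ by construction. Let
$A$ be any $L(v_1)$-region disjoint from $R_{v_1}$. Then $A\cup U_v$ is an
$L(v)$-region disjoint from $R_v$, so $A\subseteq U_v$. Thus $A$ lies in
$U_v\setminus(P_v\cup U_{v_2})$, and $A\subseteq U_{v_1}$ by the definition
of a split.

For~(b) and~(c), put $Q=U_{v_2}\cup P_v\cup\{t(v_1)\}$. This set contains
$t(v_2)$, and hence $t(v)$, so $R_{v_1}^+=R_v^+\cup Q$. It also contains two
neighbors of each vertex of $P_v$ and of each vertex of
$U_{v_2}\setminus L(v_2)$. As $L(v_2)\subseteq U_{v_2}$, this proves~(b). If
the move at $v$ is a join, then $P_v\cup\{t(v_1)\}$ is a path attached to
$t(v_2)\in U_{v_2}$, so $c(Q)\leq k_{v_2}+1$. If it is a cut, then
$c(Q)\leq k_{v_2}+2$. In both cases $c(Q)\leq k_v-k_{v_1}+1$. Since $R_v^+$
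and $Q$ share $t(v)$,
\[
  c(R_{v_1}^+)\leq(k-k_v+1)+(k_v-k_{v_1}+1)-1=k-k_{v_1}+1,
\]
which proves~(c) and the claim.

Now fix $v$. The vertex $t(v)\in U_v$ is a leaf or has two neighbors in
$U_v$, so it has at most one neighbor in $R_v$. Let $Z$ be $X\setminus L(v)$
together with this neighbor, if it exists. Then $Z$ is admissible, $R_v$ is a
$Z$-region by~(b), and $c(R_v)\leq c(R_v^+)$. Let $B_v\supseteq R_v$ be the
largest $Z$-region disjoint from $U_v$. By~(a), the pair $(U_v,B_v)$ is an
$(L(v),Z)$-split of $V$. By~(R2) and~(c), we have $c(B_v)\leq k-k_v+1$.
Together with~\eqref{eq:inside} and $k_{v_1}+k_{v_2}\leq k_v$, this gives
both bounds on the order.
\end{proof}

\section{The Dynamic Programming Algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:dp} tries, at each vertex, all the pairs of splits that
Lemma~\ref{lem:nested} allows. A table entry $D[v,s,U]$ is either empty or
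holds a routing below $v$ that maps $v$ to $s$ and has its footprint in $U$.
Only nonempty entries are stored. Their keys have $O(n)$ bits, so a trie
gives access in polynomial time.

\begin{algorithm}[htbp]
\caption{\textsc{DP-MAF}$(T_1,T_2;k)$}
\label{alg:dp}
\small
\textbf{Input:} Two $X$-trees $T_1,T_2$ and an integer $k\geq0$.\\
\textbf{Output:} An \maf if $m(T_1,T_2)\leq k+1$, and \FAIL{} otherwise.

\medskip
\begin{algorithmic}[1]
\State for each leaf $x$, store the routing $x\mapsto x$ in $D[x,x,\{x\}]$;
\For{each internal vertex $v$ of $T_1$, children before parents}
  \For{each $Z$ admissible for $v$ and each move $(s,s_1,s_2)$}
    \State $P\gets P(s,s_1,s_2)$;
    \For{each $(L(v),Z)$-split $(U,B)$ of $V$ of order at most $k+3$
         with $P\subseteq U$}\label{line:outer}
      \For{each $(L(v_1),L(v_2))$-split $(U_1,U_2)$ of $U\setminus P$
           of order at most $k+3-c(B)$}\label{line:inner}
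        \If{$D[v_1,s_1,U_1]$ and $D[v_2,s_2,U_2]$ are nonempty}
          \State let $t'$ be the union of these two routings, extended by
                 $t'(v)=s$;
          \State store $t'$ in $D[v,s,U]$ if that entry is empty or has
                 larger cost;
        \EndIf
      \EndFor
    \EndFor
  \EndFor
\EndFor
\State \textbf{if} no entry $D[r,\cdot,\cdot]$ has cost at most $k$
       \textbf{then} \Return \FAIL{};
\State \Return the \af obtained from a cheapest such entry by
       Lemma~\ref{lem:routing}(i).
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:dp}
Algorithm~\ref{alg:dp} returns an \maf if $m(T_1,T_2)\leq k+1$ and \FAIL{}
otherwise. It runs in $O^*(\varphi^k)$ time.
\end{theorem}

\begin{proof}
The sets $U_1,U_2,P$ are pairwise disjoint subsets of $U$. By induction,
every map stored in $D[v,s,U]$ is therefore a routing below $v$ that sends
$v$ to $s$ and has its footprint in $U$. Hence any returned forest is an \af
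of order at most $k+1$.

Conversely, suppose that $k^*=m(T_1,T_2)-1\leq k$. Take a routing $t$ of cost
$k^*$ from Lemma~\ref{lem:routing}(ii), and the sets $U_v,B_v$ from
Lemma~\ref{lem:nested}. We show by induction that $D[v,t(v),U_v]$ receives a
routing of cost at most $k_v$. For a leaf $x$, this holds because
$U_x=\{x\}$. For internal $v$, the loops reach the move
$(t(v),t(v_1),t(v_2))$ together with the splits $(U_v,B_v)$ and
$(U_{v_1},U_{v_2})$. They then combine routings of costs at most $k_{v_1}$
and $k_{v_2}$ into one of cost at most $k_v$. At $r$ the cost is at most
$k^*$, so an \maf is returned.

For the running time, fix one of the $O(n^4)$ choices of $v$, $Z$, and the
move. By Lemma~\ref{lem:count} with $h=1$, the splits in
line~\ref{line:outer} can be listed in $O^*(\varphi^k)$ time, and at most
$\varphi^{i-1}$ of them have order $i$. Let $(U,B)$ be one of order $i$. Each
component of $U$ meets $L(v)$ and $P$ contains no leaf, so at least $c(U)$
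components of $U\setminus P$ meet $L(v)$. The bound in line~\ref{line:inner}
equals $c(U)+(k+3-i)$. By Lemma~\ref{lem:count} with $h=c(U)$, that loop
takes $O^*(\varphi^{k+3-i})$ time. Up to a polynomial factor, the total is
\[
  \sum_{i=1}^{k+3}\varphi^{i-1}\cdot\varphi^{k+3-i}=(k+3)\,\varphi^{k+2}.
\]
We may assume $k<n$, since the singletons form an \af. The running time is
thus $O^*(\varphi^k)$.
\end{proof}

Running the algorithm for $k=0,1,\ldots$ until it succeeds takes
$O^*(\varphi^{k^*})$ time. This proves the first bound of
Theorem~\ref{thm:main}.

\section{An Elementary Kernelization}
\label{sec:kernel}

It remains to separate the polynomial in $n$ from the exponential term. For a
fixed budget $k$, we reduce the input to $O((k+1)^2)$ labels.

\subsection{Reduction rules}

A \emph{common chain} of length $\ell$ is a sequence of leaves
$(x_1,\ldots,x_\ell)$ whose parents, in each of the two trees, are distinct
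and form a directed path in this order. To \emph{delete} a label is to
restrict both trees to the other labels.
\begin{enumerate}[(i)]
\item {\bf Cherry Reduction:} If $\{x,y\}$ is a cherry of both trees, delete
      $y$.
\item {\bf Chain Reduction:} If $(x_1,\ldots,x_{k+3})$ is a common chain,
      delete $x_1$.
\end{enumerate}

\begin{lemma}
\label{lem:safe}
Let one reduction turn $(T_1,T_2)$ into $(S_1,S_2)$. Then
$m(S_1,S_2)\leq m(T_1,T_2)$. Conversely, any \af for $(S_1,S_2)$ of order at
most $k+1$ yields, in $O(n)$ time, an \af for $(T_1,T_2)$ of the same order.
\end{lemma}

\begin{proof}
Removing a label from an \af leaves an \af of no larger order, which gives
the inequality. To undo a cherry reduction, add $y$ to the block of $x$. Both
restrictions then have the cherry in place of $x$, and the spans stay
disjoint.

To undo a chain reduction, note that $(x_2,\ldots,x_{k+3})$ is a common chain
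of $(S_1,S_2)$. Two of its $k+2$ leaves, say $x_i$ and $x_j$ with $i<j$, lie
in the same block $C$. In both trees, the edge from the parent of $x_i$ to
the parent of $x_{i+1}$ has both ends in the span of $C$. Subdivide this
edge, attach a new leaf $y$ to the new vertex, and add $y$ to $C$. No other
span changes. In both restrictions to $C$, the leaf $y$ is attached to the
edge entering the sibling of $x_i$, so we still have an \af. Renaming
$x_2,\ldots,x_i,y$ as $x_1,\ldots,x_i$ turns the two trees into $T_1$ and
$T_2$.
\end{proof}

\subsection{Kernel size and running time}

\begin{lemma}
\label{lem:size}
If neither reduction applies and $m(T_1,T_2)\leq k+1$, then $n\leq4(k+2)^2$.
\end{lemma}

\begin{proof}
Take an \af of order $m\leq k+1$, and let $G$ be the forest formed by the
common restrictions to its blocks. It has $n-m$ internal vertices, whereas
$T_i$ has $n-1$. So at most $k$ vertices of each $T_i$ are suppressed in
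forming $G$, and all but at most $2k$ edges of $G$ are edges of both trees.
Mark the upper ends of the exceptional edges. The parent of every cherry of
$G$ is then marked, since the trees have no common cherry. In a binary
forest, the vertices with two internal children are no more numerous than the
cherries. Mark these vertices too, for at most $4k$ marks in all.

Each unmarked internal vertex of $G$ has one leaf child and one internal
child, joined to it by edges of both trees. The unmarked internal vertices
thus form disjoint directed paths, each ending just above a different marked
vertex. The leaves attached to such a path form a common chain, so the path
has at most $k+2$ vertices. Hence $n-m\leq4k+4k(k+2)$, and
$n\leq4k^2+13k+1\leq4(k+2)^2$.
\end{proof}

\begin{proof}[Proof of the second bound of Theorem~\ref{thm:main}]
For $k=0,1,\ldots$, reduce the original pair exhaustively with budget $k$. If
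at most $4(k+2)^2$ labels remain, run Algorithm~\ref{alg:dp} on the reduced
pair. At the first success, undo the reductions in reverse order. By
Lemmas~\ref{lem:safe} and~\ref{lem:size} and Theorem~\ref{thm:dp}, the first
success occurs at $k=k^*$ and yields an \maf.

A leaf can be preceded in a common chain only by the sibling of its parent.
One top-down pass over $T_1$ therefore finds the length of the longest common
chain ending at each leaf. So each reduction can be found, applied, and
undone in $O(n)$ time. There are fewer than $n$ reductions for each of the
$k^*+1\leq n$ budgets, which gives $O(n^3)$ time in total. The calls to
Algorithm~\ref{alg:dp} take
$\sum_{k\leq k^*}O(\varphi^k(k+1)^{O(1)})=O(\varphi^{k^*}(k^*+1)^{O(1)})$
time.
\end{proof}

\section{Conclusion}

A maximum agreement forest for two rooted binary trees can be found in
$O^*(\varphi^{k^*})$ time by one dynamic program. Nested maximal choices of
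regions remain maximal in the whole tree, so the cost of separation is paid
once per vertex and does not multiply along the recursion.

Two questions remain. The first is whether the same time bound can be
achieved in polynomial space. The second is whether the base can be lowered.
It enters our analysis only through Lemma~\ref{lem:count}, which ignores the
shape of $T_1$ on either side of a split, and this shape might be used to
discard some of the splits.

\begin{thebibliography}{99}
\small

\bibitem{allen}
B.~L. Allen and M.~Steel.
Subtree transfer operations and their induced metrics on evolutionary trees.
\emph{Annals of Combinatorics} 5, 2001.

\bibitem{bonet}
M.~L. Bonet, K.~St.~John, R.~Mahindru, and N.~Amenta.
Approximating subtree distances between phylogenies.
\emph{Journal of Computational Biology} 13, 2006.

\bibitem{bms}
M.~Bordewich, C.~McCartin, and C.~Semple.
A 3-approximation algorithm for the subtree distance between phylogenies.
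\emph{Journal of Discrete Algorithms} 6, 2008.

\bibitem{bs}
M.~Bordewich and C.~Semple.
On the computational complexity of the rooted subtree prune and regraft
distance.
\emph{Annals of Combinatorics} 8, 2005.

\bibitem{btv}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Boolean-width of graphs.
\emph{Theoretical Computer Science} 412, 2011.

\bibitem{cfw}
Z.-Z. Chen, Y.~Fan, and L.~Wang.
Faster exact computation of rSPR distance.
\emph{Journal of Combinatorial Optimization} 29, 2015.

\bibitem{hein}
J.~Hein, T.~Jiang, L.~Wang, and K.~Zhang.
On the complexity of comparing evolutionary trees.
\emph{Discrete Applied Mathematics} 71, 1996.

\bibitem{il}
L.~van Iersel and S.~Linz.
A quadratic kernel for computing the hybridization number of multiple trees.
\emph{Information Processing Letters} 113, 2013.

\bibitem{klm}
S.~Kelk, S.~Linz, and R.~Meuwese.
Cyclic generators and an improved linear kernel for the rooted subtree prune
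and regraft distance.
\emph{Information Processing Letters} 180:106336, 2023.

\bibitem{kmi}
S.~Kelk, R.~Meuwese, and L.~van Iersel.
A kernel for the maximum agreement forest problem on multiple binary
phylogenetic trees.
arXiv:2602.22281, 2026.

\bibitem{ks}
S.~Kelk and G.~Stamoulis.
A note on convex characters, Fibonacci numbers and exponential-time
algorithms.
\emph{Advances in Applied Mathematics} 84, 2017.

\bibitem{mestel}
D.~Mestel, S.~Chaplick, S.~Kelk, and R.~Meuwese.
Split-or-decompose: Improved FPT branching algorithms for maximum agreement
forests.
arXiv:2409.18634, 2024.

\bibitem{olver}
N.~Olver, F.~Schalekamp, S.~van der Ster, L.~Stougie, and A.~van Zuylen.
A duality based 2-approximation algorithm for maximum agreement forest.
arXiv:1811.05916, 2018.

\bibitem{shi}
F.~Shi, Y.~Peng, X.~Zeng, J.~Liu, Q.~Feng, and J.~Wang.
Balanced divide and conquer for rooted maximum agreement forests.
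arXiv:2611.27160, 2026.

\bibitem{steel}
M.~Steel.
Decompositions of leaf-colored binary trees.
\emph{Advances in Applied Mathematics} 14, 1993.

\bibitem{wbz}
C.~Whidden, R.~G. Beiko, and N.~Zeh.
Fixed-parameter algorithms for maximum agreement forests.
\emph{SIAM Journal on Computing} 42, 2013.

\bibitem{wz}
C.~Whidden and N.~Zeh.
A unifying view on approximation and FPT of agreement forests.
In \emph{Algorithms in Bioinformatics (WABI)}, 2009.

\end{thebibliography}

\end{document}
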